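\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\dg}{^{\dagger}}
\renewcommand{\dag}{\ensuremath{\dagger}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Superposition from \dag-equalizers, and\\ the scalars of complete \dag-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Categorical derivations of the complex numbers usually postulate a way of superposing processes, and need a further axiom to subtract them. We show that both postulates are unnecessary: a nonempty \dag-category with ordinary binary products and \dag-equalizers is additive. We then determine exactly which scalars a monoidal \dag-category of this kind can have, with no hypothesis on the tensor unit. They are the commutative semihereditary involutive rings in which every element $1+\sum a_k\dg a_k$ is invertible. For a simple unit, they are the involutive subfields of the fields $R(i)$ with $R$ real closed. This strengthens Vicary's embedding theorem to a classification, under weaker assumptions. We also obtain $\R$ or $\C$ from colimits of sequences of isometries, and show that the kernel axiom in the Heunen--Kornell characterization of Hilbert spaces is redundant.
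\end{abstract}

\section{Introduction}

This paper asks how little must be assumed about a theory of physics before its amplitudes are forced to behave like real or complex numbers. We work in the framework of Vicary~\cite{vicary}. A theory is represented by a category, with systems as objects and processes as morphisms. Each process $f$ has a formal reverse $f\dg$, and systems can be placed side by side using a tensor product with unit $I$. The amplitudes, or \emph{scalars}, are the processes from $I$ to itself.

Vicary adds three postulates. There is a \emph{superposition rule} for adding parallel processes. Finite diagrams have \emph{\dag-limits}, which are limits normalized with respect to this rule; this amounts to having orthonormal direct sums and isometric equalizers, called \dag-biproducts and \dag-equalizers. Finally, the unit is \emph{simple}. He proves that the semiring of scalars then embeds into an involutive field of characteristic~0 with orderable fixed field~\cite[Theorem~3.1]{vicary}. If the self-adjoint scalars are also Dedekind-complete, the semiring is one of $\R^{\geq 0}$, $\R$ and $\C$~\cite[Theorem~4.2]{vicary}.

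Later work has reached stronger conclusions by adding axioms. Heunen~\cite{heunen} proved that the scalars form a field when the unit is a simple generator and every isometry is a kernel. This \emph{kernel axiom} is what supplies negatives. It is one of the six axioms with which Heunen and Kornell characterize the category of Hilbert spaces~\cite{hk}, and it is retained in the tensor-free characterization of Lack and Tobin~\cite{lt}. Di Meglio~\cite{dm} obtains additivity without a tensor product or a generator, from \dag-biproducts, \dag-kernels and the axiom that diagonals are kernels. All of these results assume \dag-biproducts, and so have superposition built in.

We proceed by removing axioms. Suppose only that any two systems have a product, in the ordinary sense and with no relation to the \dag-functor, and that equalizers can be chosen to be isometries. Our first result, Theorem~\ref{additive}, is that processes can then be both added and subtracted. This needs no tensor product, simple object or generator. In this respect it differs from Houston's theorem that products in a compact closed category are biproducts~\cite{houston}. When a tensor product compatible with the \dag-functor is present, the normalization comes for free as well: every system is isomorphic to one in a full subcategory with all finite \dag-limits (Lemma~\ref{positive}).

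Our main result, Theorem~\ref{main}, then says exactly which involutive semirings occur as scalars. It makes no assumption about the unit, and the answer is the same under our hypotheses as under Vicary's. When the unit is simple the scalars are themselves a field, and we identify the fields that arise. They form a strictly smaller class than the one in his theorem.

We finish by passing to the real and complex numbers. Theorem~\ref{complete} shows that Dedekind-completeness gives exactly $\R$ or $\C$, without simplicity; in particular $\R^{\geq0}$ never occurs. It also shows that the order need not be postulated, provided that the unit has no proper isometric subobjects and that sequences of isometries have colimits. Heunen and Kornell reach this conclusion about the scalars using \dag-biproducts, the kernel axiom, a simple separating unit, and all directed colimits of isometries.

\section{\dag-Categories, products and cross terms}

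\subsection*{Weak \dag-completeness}

All categories are locally small, and $gf$ means $f$ followed by $g$. A \emph{\dag-category} has an involutive contravariant endofunctor $f\mapsto f\dg$ fixing the objects. A morphism $f$ is an \emph{isometry} if $f\dg f=1$, and is \emph{unitary} if it is an invertible isometry. A \emph{\dag-equalizer} is an equalizer that is an isometry, and similarly for \emph{\dag-kernels}.

\begin{defn}
A \dag-category is \emph{weakly \dag-complete} if it is nonempty, any two objects have a product, and any parallel pair has a \dag-equalizer.
\end{defn}

The adjoint of a limit is a colimit. In particular, if $p$ and $q$ are product projections then $p\dg$ and $q\dg$ are coproduct injections. The next lemma collects some facts that are familiar in the presence of \dag-biproducts~\cite{vicary,lt,dm}.

\begin{lemma}\label{basic}
In a weakly \dag-complete category:
\begin{enumerate}
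\item there is a zero object, and all finite limits and colimits exist;
\item every split monomorphism $\sigma$ is an isomorphism followed by an isometry, and so $\sigma\dg\sigma$ is invertible;
\item every morphism is an epimorphism followed by an isometry;
\item $f\dg f=0$ implies $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} Take any object $A$, and let $e:E\to A$ be a \dag-equalizer of $p\dg,q\dg:A\to A\times A$. Given $x,y:E\to Y$, choose $w$ with $wp\dg=xe\dg$ and $wq\dg=ye\dg$. Then $x=wp\dg e=wq\dg e=y$. There is also at least one morphism $E\to Y$, namely a composite $E\to E\times Y\to Y$ of a coproduct injection and a projection. So $E$ is initial, and by duality terminal. Finite limits and colimits follow.

\emph{2.} If $r\sigma=1$ then $\sigma$ is an equalizer of $1$ and $\sigma r$. Compare it with their \dag-equalizer.

\emph{3.} Let $m$ be a \dag-equalizer of the cokernel pair $u,v$ of $f$, and write $f=me$. If $ae=be$ then $am\dg f=bm\dg f$, so $am\dg=wu$ and $bm\dg=wv$ for some $w$. Hence $a=wum=wvm=b$, and $e$ is epic.

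\emph{4.} With $f=me$ as above we have $e\dg e=0$. Since $e\dg$ is monic, $e=0$.
\end{proof}

An object is \emph{simple} if it is nonzero and every monomorphism into it is zero or invertible. It is \emph{\dag-simple} if it is nonzero and this holds for every isometry into it.

\subsection*{Cross terms}

Let $X$ be a product of $A$ and $B$, with projections $p$ and $q$. We write $(x,y)$ for pairing, and put $i_1=(1,0)$, $i_2=(0,1)$ and, when $A=B$, $\Delta=(1,1)$. By Lemma~\ref{basic} we can define
\begin{equation}\label{cross}
t=p\dg(pp\dg)^{-1},\qquad s=q\dg(qq\dg)^{-1},\qquad g=ps,\qquad h=qt .
\end{equation}
Thus $t=(1,h)$ and $s=(g,1)$, and $t,s$ exhibit $X$ as a coproduct of $A$ and $B$. We call $g:B\to A$ and $h:A\to B$ the \emph{cross terms} of this product. Exchanging the factors exchanges $g$ and $h$, so statements about cross terms need only be checked for $g$.

Cross terms measure the failure of the product to be orthogonal. If one of them is zero then $pq\dg=0$, so both are zero, and then $i_1=t$ and $i_2=s$ are coproduct injections. A nonzero cross term is useful for a different reason, which is that it can be subtracted. Since $qi_1=0$ we have $i_1\dg s=0$. The morphism $\lambda=(i_1\dg i_1)^{-1}i_1\dg:X\to A$ therefore satisfies
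\begin{equation}\label{lambda}
\lambda(x,0)=x,\qquad \lambda(gy,y)=0 .
\end{equation}
One should think of $\lambda(x,y)$ as $x-gy$.

\subsection*{Finite \dag-limits}

A \emph{\dag-biproduct} is a product with $pp\dg=1$, $qq\dg=1$ and $pq\dg=0$. In a \dag-category enriched in commutative monoids, Vicary calls a limit $L$ of a finite forest-shaped diagram a \emph{\dag-limit} if its projections $l_k$ to the leaves satisfy $\sum l_k\dg l_k=1_L$.

Having all finite \dag-limits is equivalent to having a zero object, \dag-biproducts and \dag-equalizers. One direction is \cite[Lemma~2.2]{vicary}. For the other, a cone is determined by its components at the leaves, subject to finitely many equations. Taking \dag-equalizers one after another, we obtain the limit as an isometry $e$ into the \dag-biproduct of the leaves, and then $\sum l_k\dg l_k=e\dg e=1$. In particular, a \dag-category with all finite \dag-limits is weakly \dag-complete.

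\section{Deriving the superposition rule}

\begin{theorem}\label{additive}
Every weakly \dag-complete category is additive.
\end{theorem}

If \dag-biproducts are given, the proof is very short. The morphism $\sigma:A\oplus A\to A\oplus A\oplus A$ taking $(x,y)$ to $(x,y,x+y)$ is split monic, so $\sigma\dg\sigma=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ is invertible. The first column $(a,b)$ of its inverse satisfies $2a+b=1$ and $a+2b=0$. Hence $1+3b=2(a+2b)=0$, and $1_A$ has a negative.

Without \dag-biproducts there is no addition with which to write down $\sigma$, and the proof takes the rest of this section. The plan is to show that the identity is a formal combination of cross terms, and that such combinations can really be added and subtracted. Throughout, $\cat C$ is weakly \dag-complete.

\subsection*{The cross terms generate everything}

\begin{defn}
A \emph{linearization} of $\cat C$ is a functor $M$ from $\cat C^{\mathrm{op}}\times\cat C$ to commutative monoids, with functions $\cat C(T,B)\to M(T,B)$, written $x\mapsto[x]$ and natural in $T$ and $B$. We require that $[0]=0$, and that $[(x,y)]=[i_1x]+[i_2y]$ for every product.
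\end{defn}

By naturality, any equation between sums of such classes can be composed with morphisms on either side.

\begin{lemma}\label{generate}
If a linearization sends every cross term to zero, then it sends every identity morphism to zero.
\end{lemma}

\begin{proof}
For any product $X$ we have $[s]=[i_1g]+[i_2]=[i_2]$. Using $i_1\dg s=0$, this gives
\begin{equation}\label{modcross}
[i_2]=[q\dg(qq\dg)^{-1}],\qquad [i_1\dg i_2]=0 .
\end{equation}
Now let $\sigma:X\to Y$ be split monic, and write $\sigma=e\phi$ with $e$ an isometry and $\phi$ invertible. The codomain of $\phi$ is again a product, with $\phi i_1$ and $\phi i_2$ in the roles of $i_1$ and $i_2$. Hence
\begin{equation}\label{modsplit}
[(\sigma i_1)\dg\sigma i_2]=[(\phi i_1)\dg \phi i_2]=0 .
\end{equation}

Fix an object $B$, and put $X=B\times B$ and $f=\Delta\dg:X\to B$. Let $Y=X\times B$, with second projection $r$ and with $k=(0,1):B\to Y$. The morphisms $\sigma=(1,f)$ and $\sigma'=(1,fi_1p)$ from $X$ to $Y$ are split monic. They satisfy
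\[
\sigma i_1=\sigma' i_1=(i_1,fi_1),\qquad [\sigma i_2]=[\sigma' i_2]+[kfi_2].
\]
Write $x=(i_1,fi_1)$. Composing the second equation with $x\dg$, and applying \eqref{modsplit} to both $\sigma$ and $\sigma'$, gives $[x\dg kfi_2]=0$. By \eqref{modcross}, applied to $Y$ and to $X$,
\[
0=[x\dg r\dg(rr\dg)^{-1}fq\dg(qq\dg)^{-1}].
\]
Here $fq\dg=(q\Delta)\dg=1$ and $x\dg r\dg=(fi_1)\dg=i_1\dg\Delta$. Moreover $[i_1\dg\Delta]=[i_1\dg i_1]+[i_1\dg i_2]=[i_1\dg i_1]$. So the isomorphism $(i_1\dg i_1)(rr\dg)^{-1}(qq\dg)^{-1}$ is sent to zero, and therefore so is $1_B$.
\end{proof}

\subsection*{A natural projection}

To construct a linearization we use the cokernel of the diagonal as an approximate subtraction, an idea taken from the work of Bourn and Janelidze~\cite{bj}. For each object $B$ choose a cokernel $d_B:B\times B\to FB$ of $\Delta$, and put $\alpha_B=d_Bi_1$. Writing $d(x,y)$ for the composite of $d_B$ with $(x,y)$, we have
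\[
d(x,x)=0,\qquad d(x,0)=\alpha x,\qquad Ff\circ d(x,y)=d(fx,fy),
\]
where the last equation defines the functor $F$ on morphisms. In particular $\alpha$ is natural.

By Lemma~\ref{basic} applied to $\alpha_B\dg$, we can write $\alpha_B=m_Bj_B\dg$ with $m_B$ monic and $j_B:Z_B\to B$ an isometry. Put $\pi_B=j_Bj_B\dg$. Then $\alpha\pi=\alpha$, and $\alpha x=\alpha y$ holds exactly when $\pi x=\pi y$.

\begin{lemma}\label{natural}
Every morphism $f:A\to B$ satisfies $\pi_Bf=f\pi_A$. Every cross term $g$ satisfies $g\pi=g$.
\end{lemma}

\begin{proof}
We have $\alpha_Bf\pi_A=(Ff)\alpha_A\pi_A=(Ff)\alpha_A=\alpha_Bf$, so $\pi_Bf\pi_A=\pi_Bf$. Applying this to $f\dg$ and taking adjoints gives $\pi_Bf\pi_A=f\pi_A$.

For a cross term $g:B\to A$, consider the morphism $B\times B\to A$ given by $(x,y)\mapsto\lambda(gx,y)$. By \eqref{lambda} its composite with $\Delta$ is $0$, and its composite with $i_1$ is $g$. So $g$ factors through $\alpha_B$, and $g\pi=g$.
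\end{proof}

Let $\cat C_0$ and $\cat C_1$ be the full subcategories of objects with $\pi=0$ and with $\pi=1$. By naturality, each is closed under finite products, subobjects and quotients, and so is weakly \dag-complete. Also $Z_B$ always lies in $\cat C_1$, because $j_B\pi_{Z_B}=\pi_Bj_B=j_B$.

\begin{lemma}\label{zero}
Every object of $\cat C_0$ is a zero object.
\end{lemma}

\begin{proof}
All cross terms in $\cat C_0$ vanish by Lemma~\ref{natural}, so all products in $\cat C_0$ are biproducts. The resulting enrichment in commutative monoids is a linearization with $[x]=x$. Now apply Lemma~\ref{generate}.
\end{proof}

\subsection*{Adjoining differences}

\begin{lemma}\label{envelope}
The category $\cat C_1$ has a linearization $G$ with values in abelian groups for which all the functions $x\mapsto[x]$ are injective.
\end{lemma}

\begin{proof}
We work in $\cat C_1$, which is closed under $F$. Each $\alpha_T$ is monic, so each $\beta_T=\alpha_T\dg$ is epic. For $x,y:T\to B$ define
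\[
x\ominus y=d(x\dg,y\dg)\dg:FT\to B .
\]
Then $x\ominus x=0$, $x\ominus0=x\beta$ and $f(x\ominus y)=fx\ominus fy$. The last equation implies that $\ominus$ is computed componentwise on pairs, and hence that
\begin{equation}\label{interchange}
d(x\ominus y,\,x'\ominus y')=d(x,x')\ominus d(y,y').
\end{equation}
Taking $x'=y'=y$ gives
\begin{equation}\label{compare}
\alpha(x\ominus y)=d(x,y)\beta .
\end{equation}
In particular $\alpha_B(p\ominus q)=d_B\beta_{B\times B}$ is epic, so $\alpha_B$ is epic. Naturality gives $(F\alpha_B)\alpha_B=\alpha_{FB}\alpha_B$, so $F\alpha_B=\alpha_{FB}$. Therefore
\begin{equation}\label{stable}
\alpha\, d(x,y)=d(\alpha x,\alpha y).
\end{equation}
For parallel morphisms $a,b,c,e$, equations \eqref{interchange}--\eqref{stable} give
\begin{align*}
d\big(d(a,b),d(c,e)\big)\beta&=\alpha\big(d(a,b)\ominus d(c,e)\big)=\alpha\,d(a\ominus c,\,b\ominus e)\\
&=d\big(\alpha(a\ominus c),\alpha(b\ominus e)\big)=d\big(d(a,c),d(b,e)\big)\beta ,
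\end{align*}
and we may cancel $\beta$.

Let $G(T,B)$ be the colimit of the injections
\[
\cat C(T,B)\to\cat C(T,FB)\to\cat C(T,F^2B)\to\cdots
\]
given by composition with $\alpha$. By \eqref{stable}, the formula $x-y=d(x,y)$ defines a binary operation on this set. We have shown that
\[
x-x=0,\qquad x-0=x,\qquad (a-b)-(c-e)=(a-c)-(b-e).
\]
These laws make $G(T,B)$ an abelian group. Indeed, put $-y=0-y$ and $x+y=x-(-y)$. Then $-(-y)=(y-y)-(0-y)=(y-0)-(y-y)=y$, so $0$ is a two-sided unit for $+$. The third law says that subtraction is a homomorphism for itself, so $+$ is a homomorphism for itself. It is therefore associative and commutative by the Eckmann--Hilton argument. Finally $x+(-y)=x-y$, which provides inverses.

Morphisms into $T$ act on $G(T,B)$ by precomposition, and a morphism $f$ out of $B$ acts on the $n$th stage by $F^nf$. Both actions commute with $\alpha$ and $d$, so $G$ is a functor to abelian groups. For a pair $(x,y)$, equation \eqref{compare} gives
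\[
d\big((x,y),(x,0)\big)\beta=\alpha\big((x,y)\ominus(x,0)\big)=\alpha\,(0,y)\,\beta .
\]
Cancelling $\beta$ shows that $[(x,y)]-[i_1x]=[i_2y]$.
\end{proof}

We now show that the adjoined differences of morphisms were present all along.

\begin{lemma}\label{coneadditive}
The category $\cat C_1$ is additive.
\end{lemma}

\begin{proof}
Regard each hom-set of $\cat C_1$ as a subset of the corresponding group $G(T,B)$. It suffices to show that it is a subgroup, since composition is then biadditive and finite products exist.

Let $g:B\to A$ be a cross term. In $G$ we have $\lambda(x,y)=x+\lambda i_2y$, and \eqref{lambda} gives $g+\lambda i_2=0$. Thus $x-gy=\lambda(x,y)$ is a morphism, for all $x:T\to A$ and $y:T\to B$.

Call a morphism \emph{special} if it has the form $ugy$ with $g$ a cross term. We claim that
\begin{equation}\label{special}
\text{$x-m$ is a morphism whenever $m$ is special and $x$ is parallel to $m$.}
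\end{equation}
Let $m=ugy$, with $g:B\to A$ and $u:A\to Y$. Take a product $A\times Y$, with coproduct injections $t=(1,h)$ and $s$ as in \eqref{cross}, and write $sx=(a,b)$. Both $g$ and $h$ are cross terms, so
\[
w=\big(a-gy,\ b-h(gy)\big)
\]
is a morphism, and in $G$ it equals $sx-tgy$. Let $r:A\times Y\to Y$ satisfy $rt=u$ and $rs=1$. Then $rw=x-ugy$, which proves \eqref{special}.

Next let $m$ and $m'$ be composable special morphisms. By \eqref{special}, $-m'$ is a morphism, so $mm'$ and $m(-m')=-mm'$ are both special. Hence $x+mm'$ and $x-mm'$ are both morphisms, for every parallel $x$.

The subgroups $N(T,B)\subseteq G(T,B)$ generated by the special morphisms form a subfunctor, and $G/N$ is a linearization sending cross terms to zero. By Lemma~\ref{generate} we can write $1_B=\sum_k\epsilon_km_k$, with each $m_k:B\to B$ special and $\epsilon_k=\pm1$. For any $y:T\to B$ it follows that
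\[
y=\sum_{k,l}\epsilon_k\epsilon_l\,m_k(m_ly).
\]
Adding or subtracting these terms one at a time, we see that $x+y$ and $x-y$ are morphisms for every $x:T\to B$.
\end{proof}

\subsection*{The projection is the identity}

\begin{proof}[Proof of Theorem~\ref{additive}]
It remains to prove that $\cat C_1=\cat C$. By Lemma~\ref{coneadditive}, each object $Z$ of $\cat C_1$ is an abelian group object in $\cat C_1$, and hence in $\cat C$. So $\cat C(T,Z)$ is an abelian group for every object $T$ of $\cat C$, naturally in $T$.

We first show that
\begin{equation}\label{mixed}
\text{$i_1$ and $i_2$ make $B\times Z$ a coproduct, for all $B$ in $\cat C$ and $Z$ in $\cat C_1$.}
\end{equation}
With the notation of \eqref{cross}, put $q'=q-hp:B\times Z\to Z$. Since $(x,z)\mapsto(x,z-hx)$ is bijective on pairs of morphisms, $p$ and $q'$ are again product projections. They satisfy $q't=0$, so this new product has zero cross terms and has the property in \eqref{mixed}. Any two products of $B$ and $Z$ are isomorphic as cones, so \eqref{mixed} follows.

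Now fix $B$, and put $Z=Z_B$ and $j=j_B$. By \eqref{mixed} there is a morphism $B\times Z\to B$, written $(x,z)\mapsto x*z$, with $x*0=x$ and $0*z=jz$. It satisfies
\[
j\dg(x*z)=j\dg x+z,\qquad (jz)*z'=j(z+z'),\qquad (x*z)*z'=x*(z+z').
\]
These are equations between morphisms out of $B\times Z$, $Z\times Z$ and $B\times(Z\times Z)$ respectively, so by \eqref{mixed} each can be checked on the two factors. The first two are then immediate, and the third follows from the second.

Put $e=1_B*(-j\dg)$. Then $j\dg e=0$, so $e$ factors through the kernel of $\pi_B$. By Lemma~\ref{natural} this kernel lies in $\cat C_0$, so it is zero by Lemma~\ref{zero}. Hence $e=0$, and
\[
1_B=1_B*(-j\dg+j\dg)=e*j\dg=jj\dg=\pi_B .\qedhere
\]
\end{proof}

The addition in an additive category is determined by its products. So it agrees with any superposition rule that was given beforehand, and the \dag-functor preserves it. An isometry $m$ is a kernel of $1-mm\dg$, which gives the following consequence.

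\begin{corollary}\label{kernel}
In a weakly \dag-complete category every isometry is a kernel. In particular, the kernel axiom \textup{(K)} follows from the other axioms in both \cite{hk} and \cite[Definition~1.2]{lt}.
\end{corollary}

\section{Identifying the scalars}

By a \emph{monoidal \dag-category} we mean a \dag-category with a monoidal structure such that $(f\otimes g)\dg=f\dg\otimes g\dg$ and the coherence isomorphisms are unitary. Vicary's theorem requires no such compatibility, so we include his setting as a separate case. In any monoidal category the scalars $I\to I$ commute, and $a\otimes b=ab$ once unit isomorphisms are suppressed~\cite{kl}. Recall that a commutative ring is \emph{semihereditary} if its finitely generated ideals are projective.

\begin{theorem}\label{main}
For a commutative involutive semiring $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is the semiring of scalars of a weakly \dag-complete monoidal \dag-category;
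\item $S$ is the semiring of scalars of a \dag-category with all finite \dag-limits, equipped with an arbitrary monoidal structure;
\item $S$ is the semiring of scalars of a symmetric monoidal \dag-category with all finite \dag-limits;
\item $S$ is a semihereditary ring, and $1+a_1\dg a_1+\cdots+a_n\dg a_n$ is invertible for all $a_1,\dots,a_n\in S$.
\end{enumerate}
In each of the three kinds of category, the unit is simple if and only if $S$ is a field, and is \dag-simple if and only if $S$ is an integral domain.
\end{theorem}

The implication $3\Rightarrow1$ is trivial. The next three subsections prove $1\Rightarrow2\Rightarrow4\Rightarrow3$.

\subsection*{Recovering the normalization}

Call morphisms $m,n$ with the same codomain \emph{orthogonal} if $m\dg n=0$. In a weakly \dag-complete monoidal \dag-category $\cat C$, call an object $X$ \emph{positive} if there are orthogonal isometries $m:X\to X'$ and $x:I\to X'$ for some $X'$. Write $\cat C^+$ for the full subcategory of positive objects. The following lemma gives $1\Rightarrow2$.

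\begin{lemma}\label{positive}
The subcategory $\cat C^+$ contains $I$, is closed under $\otimes$, and has all finite \dag-limits. Every object of $\cat C$ is isomorphic to a positive object.
\end{lemma}

\begin{proof}
We have not assumed that $\otimes$ distributes over sums, so we start with two remarks about zero morphisms. If $u$ has domain $I$, then $0\otimes u=(1\otimes u)(0\otimes1_I)=0$, and likewise $u\otimes0=0$. Also, the tensor product of any two zero morphisms is zero. Indeed it factors through $O\otimes O$, where $O$ is the zero object, and this is a retract of $O\otimes I\cong O$.

For an object $X$, let $W=X\times I$, and consider the orthogonal split monomorphisms $i_1:X\to W$ and $x=q\dg:I\to W$. The self-adjoint scalar $a=x\dg x$ is invertible. By Lemma~\ref{basic} there is an isometry $m:X_1\to W$ with $X_1\cong X$ and $m\dg x=0$, and there is an isomorphism $u:I\to J$ with $u\dg u=a$. Then $m\otimes1_J$ and $(x\otimes u)a^{-1}$ are orthogonal isometries into $W\otimes J$. So $X_1\otimes J$, which is isomorphic to $X$, is positive.

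When $X=I$, the scalar $b=i_1\dg i_1$ is invertible too. Then $(i_1\otimes i_1)b^{-1}$ and $(x\otimes x)a^{-1}$ are orthogonal isometries $I\to W\otimes W$, so $I$ is positive.

The domain of an isometry into a positive object is positive. So $\cat C^+$ has a zero object and \dag-equalizers. Now let $X$ and $Y$ be positive, as witnessed by $(m,x)$ and $(n,y)$. The pair $(m\otimes n,\,x\otimes y)$ shows that $X\otimes Y$ is positive. By our opening remarks, the three isometries
\[
\mu=m\otimes y,\qquad \nu=x\otimes n,\qquad x\otimes y
\]
into $X'\otimes Y'$ are pairwise orthogonal. Using Theorem~\ref{additive}, form the self-adjoint idempotent $P=\mu\mu\dg+\nu\nu\dg$, and let $e:E\to X'\otimes Y'$ be a \dag-equalizer of $P$ and $1$. Then $Pe=e$ and $P$ factors through $e$, so $P=ee\dg P=ee\dg$. It follows that $e\dg\mu$ and $e\dg\nu$ are the injections of a \dag-biproduct of $X$ and $Y$. Finally $e$ is orthogonal to $x\otimes y$, so $E$ is positive.
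\end{proof}

\subsection*{The ring of scalars}

Consider a category as in condition~2. By Theorem~\ref{additive}, $S$ is a ring. The column $(1,a_1,\dots,a_n):I\to I^{\oplus(n+1)}$ is split monic, so $1+\sum a_k\dg a_k$ is invertible by Lemma~\ref{basic}.

A finitely generated ideal is the image of the map $S^n\to S$ given by a row $r:I^{\oplus n}\to I$. If $k$ is a \dag-kernel of $r$, then $P=kk\dg$ is an idempotent matrix over $S$, and a column $x\in S^n$ satisfies $rx=0$ exactly when $Px=x$. The ideal is therefore isomorphic to the projective module $(1-P)S^n$. This proves $2\Rightarrow4$.

The last sentence of Theorem~\ref{main} holds in any weakly \dag-complete category. If $I$ is \dag-simple, a nonzero scalar has zero \dag-kernel, and so is monic by additivity. Thus $S$ is a domain, and it is a field if $I$ is simple. Conversely, if $S$ is a domain and $m$ is an isometry into $I$, the idempotent $mm\dg$ is $0$ or $1$, so $m$ is zero or invertible. If $S$ is a field and $m$ is a nonzero monomorphism into $I$, then $mm\dg\neq0$ by Lemma~\ref{basic}. So $m$ is split epic, and hence invertible.

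\subsection*{Realizing a given ring}

The ring theory needed for $4\Rightarrow3$ is classical. The formula for $P$ below is Kaplansky's~\cite{kaplansky}, and for conditions like ours on integral domains, in the language of Baer $*$-rings, see Handelman~\cite{handelman}. We write $f\dg$ for the conjugate transpose of a matrix, and call a self-adjoint idempotent matrix a \emph{projection}.

\begin{lemma}\label{projection}
If $S$ satisfies condition~4, then the kernel of any matrix $f:S^n\to S^m$ has the form $PS^n$ for a projection $P$.
\end{lemma}

\begin{proof}
Restrict a row of $f$ to a direct summand of $S^n$. Its image is a finitely generated ideal, hence projective, so its kernel is again a direct summand. By induction on the number of rows, $\ker f=ES^n$ for an idempotent matrix $E$. Put
\[
B=E-E\dg,\qquad z=1+B\dg B=1-E-E\dg+EE\dg+E\dg E .
\]
Apply the Cauchy--Binet formula to the matrix obtained by stacking the identity on top of $B$. It shows that $\det z$ has the form $1+\sum a_k\dg a_k$, so $z$ is invertible. We have $zE=EE\dg E=Ez$, and $z$ is self-adjoint, so $z$ commutes with both $E$ and $E\dg$. The matrix $P=EE\dg z^{-1}$ is therefore self-adjoint, with $PE=E$ and $EP=P$. Hence $P^2=PEP=P$ and $PS^n=ES^n$.
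\end{proof}

Define a category whose objects are the projections over $S$ of all finite sizes, and whose morphisms $P\to Q$ are the matrices $f$ with $QfP=f$. Conjugate transposition and the Kronecker product make this a symmetric monoidal \dag-category with scalars $S$. Block sums are \dag-biproducts, and a zero matrix is a zero object.

Given $f,g:P\to Q$, Lemma~\ref{projection} provides a projection $P'$ onto $\{x: Px=x,\ fx=gx\}$. The matrix $P'$, regarded as a morphism $P'\to P$, is an isometry. A morphism $w$ into $P$ satisfies $fw=gw$ exactly when $P'w=w$, so this isometry is an equalizer. This completes the proof of Theorem~\ref{main}.

\subsection*{Fields of scalars}

For a real closed field $R$, we give $R(i)$ the involution that fixes $R$ and sends $i$ to $-i$.

\begin{corollary}\label{fields}
For each kind of category in Theorem~\ref{main}, the scalars that occur with a simple unit are exactly the involutive subfields of the fields $R(i)$, with $R$ real closed. For an arbitrary unit, the scalars have an involution-preserving embedding into a product of such fields.
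\end{corollary}

\begin{proof}
A field $K$ satisfies condition~4 exactly when $-1$ is not in the set $\Sigma$ of finite sums $\sum a_k\dg a_k$. This holds for involutive subfields of $R(i)$. Conversely, suppose $-1\notin\Sigma$, so that $K$ has characteristic~0. The set $\Sigma$ lies in the fixed field $K_0$, contains its squares, and is closed under sums and products. By the Artin--Schreier theorem, $K_0$ has an ordering in which $\Sigma$ is nonnegative. Let $R$ be the real closure. Either $K=K_0$, or $K=K_0(j)$ with $j\dg=-j$ and $-j^2=j\dg j>0$. In the second case, send $j$ to $i\sqrt{j\dg j}$.

Now let $S$ be any ring of scalars. By Lemma~\ref{basic}, applied to a column in a category as in condition~2, $\sum a_k\dg a_k=0$ forces every $a_k$ to vanish. In particular $a^2=0$ gives $(a\dg a)\dg(a\dg a)=0$ and so $a=0$. Thus $S$ is reduced, and embeds in the product of its quotients by minimal primes.

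Let $\mathfrak p$ be a minimal prime. As $S$ is reduced, each element of $\mathfrak p$ is annihilated by some element outside $\mathfrak p$. If $\sum a_k\dg a_k\in\mathfrak p$ is annihilated by $y\notin\mathfrak p$, then $\sum(a_ky)\dg(a_ky)=0$. So every $a_ky$ vanishes, and every $a_k$ lies in $\mathfrak p$. Applying this to $aa\dg$ for $a\in\mathfrak p$ shows that $\mathfrak p$ is closed under the involution. Clearing denominators, it also shows that $-1\notin\Sigma$ in the fraction field of $S/\mathfrak p$, to which the first paragraph now applies.
\end{proof}

\section{Complete scalars}

Write $L$ for the ring of self-adjoint scalars. By an \emph{ordering} of $L$ we mean a translation-invariant total order in which products of nonnegative elements are nonnegative. It is \emph{Dedekind-complete} if every nonempty set that is bounded above has a supremum. By a \emph{colimit of isometries} we mean a colimit in the subcategory that has all the objects, but only the isometries as morphisms.

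\begin{theorem}\label{complete}
Let $\cat C$ be a weakly \dag-complete monoidal \dag-category with nonzero unit. Suppose that either
\begin{enumerate}
\item[(a)] $L$ has a Dedekind-complete ordering; or
\item[(b)] $I$ is \dag-simple, and every sequence of isometries $X_1\to X_2\to\cdots$ has a colimit of isometries.
\end{enumerate}
Then the scalars are isomorphic to $\R$ with the trivial involution, or to $\C$ with complex conjugation. In case \textup{(a)} the same holds for the categories in condition~2 of Theorem~\ref{main}.
\end{theorem}

Both cases will be reduced to the following lemma, which gives case (a) immediately.

\begin{lemma}\label{reals}
Let $S\neq0$ satisfy the conditions of Theorem~\ref{main}. If $L$ has an ordering in which bounded increasing sequences have suprema, then $S$ is $\R$ or $\C$ with its usual involution.
\end{lemma}

\begin{proof}
Positive integers are invertible in $S$, so $L$ contains $\Q$. If $c>0$ and the sequence $(nc)$ had a supremum $u$, then $u-c$ would be a smaller upper bound. So $L$ is Archimedean, and embeds in $\R$ as an ordered ring. Taking suprema of increasing rational sequences shows that $L=\R$.

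If $S\neq L$, choose $x\neq x\dg$ and put $y=x-x\dg$. Then $y\dg y$ is a nonzero real number, by Lemma~\ref{basic}. After scaling $y$ by a real number we have $y\dg y=\pm1$, and the sign is positive because $1+y\dg y$ is invertible. So $y\dg=-y$ and $y^2=-1$. Each $z\in S$ has a unique expression $u+yv$ with $u,v\in L$, given by $u=(z+z\dg)/2$ and $v=(z-z\dg)/2y$. Hence $S\cong\C$.
\end{proof}

\subsection*{Suprema from colimits}

\begin{lemma}\label{colimits}
In a weakly \dag-complete monoidal \dag-category $\cat C$, the legs of a directed colimit of isometries are jointly epic. If $\cat C$ has all colimits of isometries of some directed shape, then so does $\cat C^+$.
\end{lemma}

\begin{proof}
Let $c_n:X_n\to X$ be the legs. The first claim is proved as in \cite{hk}. If $fc_n=0$ for all $n$, the $c_n$ factor through the \dag-kernel $k$ of $f$ by a cocone of isometries. This induces an isometry $c$ with $kc=1_X$, so $f=0$. By additivity the $c_n$ are jointly epic.

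If the $X_n$ are positive, let $W$ be the colimit of the isometries between the \dag-biproducts $X_n\oplus I$. The two summands induce isometries $m:X\to W$ and $x:I\to W$. Since $x\dg mc_n=0$ for all $n$, we have $x\dg m=0$. So $X$ is positive.
\end{proof}

Now assume (b). By Lemmas~\ref{positive} and~\ref{colimits} we may replace $\cat C$ by $\cat C^+$, and so assume that \dag-biproducts exist. For $a,b\in L$, write $a\leq b$ if $b-a=x\dg x$ for some $x:I\to X$. Squares in $L$ are nonnegative, and the nonnegative elements are closed under sums and products, by using $\oplus$ and $\otimes$. Lemma~\ref{basic}, applied to $(x,y)$ and to $(1,x)$, shows that $\leq$ is antisymmetric and that $1+c$ is invertible for $c\geq0$. If $c\geq0$ is invertible then $c^{-1}=c(c^{-1})^2\geq0$.

The idea of reading off suprema from colimits is due to Di Meglio and Heunen~\cite{dmh1,dmh2}, who prove the next lemma for bounded nets when all directed colimits of isometries exist. We give a direct argument using sequences alone.

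\begin{lemma}\label{suprema}
Every bounded increasing sequence in $L$ has a supremum.
\end{lemma}

\begin{proof}
First suppose that $z:I\to Z$ is epic, and that $z':I\to Z'$ satisfies $z'^\dagger z'=z\dg z$. We claim that $z'=vz$ for an isometry $v$. Factor $(z,z')$ as an epimorphism $e$ followed by an isometry $(u,u')$ into $Z\oplus Z'$. Cancelling $e$ and $e\dg$ gives $u\dg u=u'^\dagger u'$, and these two morphisms sum to $1$. So $2u\dg u=1$, and $u$ is split monic. It is also epic, because $z=ue$, and hence it is invertible. Take $v=u'u^{-1}$.

Now let $(a_n)$ be bounded and increasing. We may assume $a_0=0$, and write $a_n-a_{n-1}=x_n\dg x_n$ with $x_n:I\to X_n$. Put $Y_n=X_1\oplus\cdots\oplus X_n$ and $y_n=(x_1,\dots,x_n)$, so that $y_n\dg y_n=a_n$. Let $c_n:Y_n\to Y$ be the colimit of the isometric inclusions $Y_n\to Y_{n+1}$.

Given an upper bound $b$, use Lemma~\ref{basic} to write $b-a_n=z_n\dg z_n$ with $z_n:I\to Z_n$ epic. The first paragraph provides isometries $v_n:Z_n\to X_{n+1}\oplus Z_{n+1}$ with $v_nz_n=(x_{n+1},z_{n+1})$. The isometries
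\[
1\oplus v_n:Y_n\oplus Z_n\to Y_{n+1}\oplus Z_{n+1}
\]
extend the inclusions $Y_n\to Y_{n+1}$, and carry $(y_n,z_n)$ to $(y_{n+1},z_{n+1})$. Their colimit $W$ therefore receives an isometry $m:Y\to W$, and a morphism $w:I\to W$ with $w\dg w=b$, such that $y=m\dg w$ satisfies $c_n\dg y=y_n$ for all $n$. By Lemma~\ref{colimits} these equations determine $y$, so it does not depend on $b$.

For any isometry $k$ and any $x:I\to X$ into its codomain, $x\dg x-(k\dg x)\dg(k\dg x)=x'^\dagger x'$ where $x'=(1-kk\dg)x$. Applying this to $c_n$ and to $m$ gives $a_n\leq y\dg y\leq b$. So $y\dg y$ is the supremum.
\end{proof}

\subsection*{The order is total}

DeMarr~\cite{demarr} showed that suprema of sequences force a partially ordered field to be $\R$. We know only that $L$ is a domain, and so argue directly.

\begin{lemma}\label{total}
The order on $L$ is total.
\end{lemma}

\begin{proof}
Write $a_n\downarrow a$ for a decreasing sequence with infimum $a$. If $a_n\downarrow0$ and $b_n\downarrow0$ then $a_n+b_n\downarrow0$: a lower bound $c$ satisfies $c-b_m\leq a_n$ for all $n\geq m$, so $c\leq b_m$ for all $m$. For $c\geq0$ we also have $ca_n\downarrow0$, because $0\leq ca_n\leq(1+c)a_n$ and multiplication by $1+c$ is an order automorphism. If $a_n\downarrow a\geq0$ and $b_n\downarrow b\geq0$, it follows that $a_n+b_n\downarrow a+b$. It also follows that $a_nb_n\downarrow ab$, since
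\[
0\leq a_nb_n-ab\leq a_1(b_n-b)+b(a_n-a).
\]

Let $r\geq0$, and put $g_n=(1+r+\cdots+r^n)^{-1}\geq0$. Then
\[
g_n-g_{n+1}=r^{n+1}g_ng_{n+1},\qquad g_n-(1-r)=r^{n+1}g_n,\qquad g_n=g_ng_{n+1}+rg_{n+1}.
\]
By the first equation and Lemma~\ref{suprema}, $g_n\downarrow e$ for some $e\geq0$. The second gives $e\geq1-r$, and the third gives $e=e^2+re$. Since $S$ is a domain, either $e=0$, so that $r\geq1$, or $e=1-r$, so that $r\leq1$.

For any $a\in L$, apply this to $r=uv^{-1}$, where $u=1+(a+1)^2$ and $v=1+(a-1)^2$. Since $4a=v(r-1)$, we find that $a\geq0$ or $a\leq0$.
\end{proof}

Lemmas~\ref{reals}, \ref{suprema} and~\ref{total} together prove case (b) of Theorem~\ref{complete}.

\subsection*{The category of Hilbert spaces}

The unit is a \emph{monoidal separator} if morphisms out of $X\otimes Y$ are determined by their composites with the morphisms $x\otimes y$, for $x:I\to X$ and $y:I\to Y$. The theorem of Heunen and Kornell~\cite{hk} concerns a monoidal \dag-category with a zero object, \dag-biproducts, \dag-equalizers and directed colimits of isometries, in which every isometry is a kernel and the unit is a simple monoidal separator. It says that such a category is equivalent, as a monoidal \dag-category, to the category of real or of complex Hilbert spaces and bounded linear maps.

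\begin{corollary}
Let $\cat C$ be a weakly \dag-complete monoidal \dag-category with directed colimits of isometries, whose unit is a simple monoidal separator. Then $\cat C$ is monoidally equivalent to the category of real or of complex Hilbert spaces. If $\cat C$ has \dag-biproducts, the equivalence can be taken to be one of monoidal \dag-categories.
\end{corollary}

\begin{proof}
By Lemma~\ref{positive}, the inclusion of $\cat C^+$ is a monoidal equivalence, and it is the identity if \dag-biproducts exist. By that lemma, Corollary~\ref{kernel} and Lemma~\ref{colimits}, $\cat C^+$ satisfies the hypotheses just listed.
\end{proof}

\section{Technical discussion}

Theorem~\ref{main} leaves no room to say more about the scalars under its hypotheses, and some examples show where its boundaries lie. The field $\Q(\sqrt2)$, with its nontrivial automorphism as involution, has characteristic~0 and an orderable fixed field. It nevertheless does not occur, since $(1+\sqrt2)\dg(1+\sqrt2)=-1$. The ring $\R[[t]]$ with the trivial involution does occur, so a \dag-simple unit need not give a field. The field $\R(t)$ with the trivial involution occurs too. It has the cardinality of the continuum, but no involution-preserving embedding into $\C$, because such an embedding would land in $\R$ and restrict to the identity on $\R$. So general real closed fields are needed in Corollary~\ref{fields}.

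Neither half of weak \dag-completeness can be omitted. Sets and partial injections form a monoidal \dag-category with \dag-equalizers and a simple unit, which lacks products and is not additive. Sets and relations have \dag-biproducts and \dag-kernels but no negatives, so \dag-equalizers cannot be weakened to \dag-kernels. Matrices over a finite field, with transposition, have \dag-biproducts and ordinary equalizers, but their scalars violate condition~4.

Lemma~\ref{positive} cannot be strengthened to say that every object is positive. Consider Hilbert spaces equipped either with their inner product or with its negative, and all bounded linear maps between them. They form a weakly \dag-complete monoidal \dag-category in which a positive line and a negative line have no \dag-biproduct.

Finally, Theorem~\ref{main} always relates the \dag-functor to one further structure: the tensor product in condition~1, or the products in condition~2. If both relations are dropped, Theorem~\ref{additive} still applies, and for simple objects we can again give an exact answer. A Hermitian form is \emph{anisotropic} if $\langle x,x\rangle=0$ implies $x=0$.

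\begin{theorem}
The endomorphism rings of simple objects in weakly \dag-complete categories are exactly the involutive division rings that admit an anisotropic Hermitian form in every finite dimension.
\end{theorem}

\begin{proof}
Let $A$ be simple. By Theorem~\ref{additive}, a nonzero endomorphism of $A$ is monic, hence invertible, so $K=\cat C(A,A)$ is a division ring. The right $K$-vector space $\cat C(A,A^n)$ has dimension $n$, and the form $x\dg y$ on it is anisotropic by Lemma~\ref{basic}.

Conversely, given $K$, take all finite-dimensional anisotropic Hermitian spaces over $K$ and all linear maps. Adjoints exist because the forms are nondegenerate. Products exist because every dimension occurs, and subspaces with the restricted form give \dag-equalizers. The space $K$ with the form $x\dg y$ is simple, and its involutive ring of endomorphisms is $K$.
\end{proof}

For example, let $K=k(t_1,t_2,\dots)$ for any field $k$, with the trivial involution. The form $\sum_{j\leq n}t_jx_j^2$ is anisotropic: after clearing denominators, the leading monomials of its nonzero terms have exponents with different parities, and cannot cancel. The category just constructed is equivalent to that of finite-dimensional $K$-vector spaces, so it also carries a monoidal structure with scalars $K$. Taking $k$ finite gives scalars of positive characteristic. Superposition and subtraction therefore come from products and \dag-equalizers alone, while characteristic~0 and orderability need one of the two compatibility conditions of Theorem~\ref{main}.

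\end{document}
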